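\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}

\begin{document}

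\title[Gradings on classical real Lie algebras]{A short proof of the classification of gradings on classical real Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B70; Secondary 16W50, 16W10}
\keywords{Graded algebra, involution, trace form, real Lie algebra}

\begin{abstract}
We give a short proof of the classification, due to Bahturin, Kochetov and Rodrigo-Escudero, of abelian group gradings on the classical central simple Lie algebras of type other than $D_4$ over a real closed field. The necessary results on graded-division algebras are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Fix an abelian group $G$ with identity $e$. An algebra $\cA$ is \emph{$G$-graded} if it is written as a direct sum of subspaces $\cA_g$, $g\in G$, with $\cA_g\cA_h\subseteq\cA_{gh}$. Isomorphisms, anti-isomorphisms and involutions of graded algebras are always required to preserve degrees. Two gradings are \emph{isomorphic} if the resulting graded algebras are.

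Over algebraically closed fields, gradings on the classical simple Lie algebras are classified in \cite{BK,E,EK}. Bahturin, Kochetov and Rodrigo-Escudero \cite{BKR} classified the $G$-gradings on their real forms, apart from type $D_4$, which is treated in \cite{EKD4}. Their proof depends on two other classifications: that of division gradings on simple real algebras \cite{R16} (see also \cite{BZ}), and that of involutions on these graded algebras \cite{BKRinv}. The passage from involutions to hermitian forms was later streamlined in \cite[\S3]{EKR}, but the real case there still relies on those classifications.

Our aim is to prove the whole classification of \cite{BKR}, stated here as Theorems \ref{th:sl} and \ref{th:main}, without these prerequisites. We keep the parameters of \cite{BKR} and the framework of \cite{E,EK}, in which a grading is described by a hermitian form over a graded-division algebra $\cD$. The proof becomes simpler at four points.
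\begin{itemize}
\item We write down one involution on $\cD$ instead of classifying them all. It comes from inversion in a finite group spanning $\cD$ or, in the complex case, from reversing words in the generators.
\item One lemma on intertwining maps gives both the hermitian form and the isomorphism criterion. The involution on $\cD$ is never adjusted, and the description of the automorphisms of $\cD$ by cocycles is not needed.
\item We normalize the degree of the form first, and record signatures on a subset of $G$ where the remaining shifts act by translation. This removes the special bases and the twisted action used in the complex case in \cite{BKR}.
\item The real form is identified by computing the signature of one trace form in two ways. This replaces two block-by-block computations and the signature results of \cite{BKRinv} behind them.
\end{itemize}
We assume only the graded Wedderburn theorem and textbook facts about ungraded objects: central simple algebras, forms over $\RR$, $\CC$ and $\HH$, and automorphisms of complex simple Lie algebras.

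Section \ref{se:division} deals with graded-division algebras, Section \ref{se:assoc} with associative algebras with involution, and Section \ref{se:Lie} with Lie algebras. The Appendix, which the classification does not use, recovers the associative theorems of \cite{BKR} in infinite dimension.

Throughout, $\RR$ is any real closed field, $\CC=\RR(\mathbf i)$, and $\HH$ is the quaternion division algebra over $\RR$. Algebras are finite-dimensional outside the Appendix. For an abelian group $A$, we write $A_{[2]}$ and $A^{[2]}$ for the kernel and image of $a\mapsto a^2$. We fix a transversal $\Theta$ for $G^{[2]}$ in $G$ with $e\in\Theta$.

\section{Graded-division algebras and their involutions}\label{se:division}

\subsection{The four cases}

A \emph{graded-division algebra} is a unital graded associative algebra $\cD$ whose nonzero homogeneous elements are invertible. Its support $T=\{t\mid\cD_t\ne0\}$ is a subgroup of $G$, and $\Delta_0:=\cD_e$ is $\RR$, $\CC$ or $\HH$. By a \emph{module} we mean a nonzero graded right $\cD$-module $\cV$ of finite rank. It has a homogeneous basis, so it is determined by its \emph{multiplicity function}
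\[
\kappa:G/T\to\ZZ_{\ge0},\qquad \kappa(hT)=\dim_{\Delta_0}\cV_h .
\]
Its rank is $|\kappa|=\sum_x\kappa(x)$. The \emph{shift} $\cV^{[g]}$ is defined by $\cV^{[g]}_{gh}=\cV_h$.

The graded Wedderburn theorem \cite[Theorems 2.6 and 2.10]{EK} says the following. \emph{A graded-simple algebra with the descending chain condition on graded left ideals is isomorphic to some $\End_\cD(\cV)$. Every isomorphism $\psi:\End_\cD(\cV)\to\End_{\cD'}(\cV')$ is conjugation by a homogeneous bijection $\psi_1:\cV\to\cV'$ that is semilinear with respect to an isomorphism $\psi_0:\cD\to\cD'$.} We identify the centers of $\End_\cD(\cV)$ and $\cD$. Then $\psi_0$ agrees with $\psi$ on the center.

Let $(\cR,\varphi)$ be a graded algebra with involution that is \emph{central simple}: $\cR$ is semisimple, its center $Z$ is $\RR$, $\CC$ or $\RR\times\RR$, and $\Sym(Z,\varphi)=\RR$. Since $G$ is abelian, $Z$ is graded. So if $Z\ne\RR$, then $Z=\RR\oplus\RR\zeta$, where $\zeta$ is homogeneous, $\varphi(\zeta)=-\zeta$ and $\zeta^2=\pm1$. Put $f=\deg\zeta$. We postpone the possibility $Z=\RR\times\RR$, $f=e$ to Subsection \ref{ss:sl}, and number the others as in \cite{BKR}:
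\begin{enumerate}
\item $Z=\RR$;
\item $Z=\CC$ and $f\ne e$;
\item $Z=\CC$ and $f=e$;
\item $Z=\RR\times\RR$ and $f\ne e$.
\end{enumerate}
In these cases $Z$ is a graded-division algebra. Every ideal of $\cR$ is generated by its intersection with $Z$, so $\cR$ is graded-simple and $\cR\cong\End_\cD(\cV)$. Now $\varphi$ is an isomorphism from $\cR$ to $\cR^{\mathrm{op}}\cong\End_{\cD^{\mathrm{op}}}(\Hom_\cD(\cV,\cD))$. Hence $\cD$ has an anti-automorphism that agrees with $\varphi$ on $Z$. We will not use it in Case (1), so our results on $\cD$ in that case also apply to central simple algebras without involution.

\subsection{Cases (1), (2) and (4)}

Let $K\subseteq T$ be the support of the centralizer of $\Delta_0$ in $\cD$. We define a set $S\subseteq T$ and subspaces $P_t\subseteq\cD_t$ for $t\in S$.
\begin{itemize}
\item If $\Delta_0$ is $\RR$ or $\HH$, its automorphisms are inner, so $K=T$. Put $S=T$, and let $P_t$ consist of the elements of $\cD_t$ that centralize $\Delta_0$.
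\item If $\Delta_0=\CC$, it is not central, so $[T:K]=2$. Put $S=T\setminus K$ and $P_t=\cD_t$.
\end{itemize}
In both situations, $S$ generates $T$, and $\Delta_0$ and the $P_t$ generate $\cD$. For $0\ne x\in P_t$ we have $P_t=Z(\Delta_0)x$ and
\begin{equation}\label{eq:P}
x\lambda=\bar\lambda x,\qquad(\lambda x)^2=|\lambda|^2x^2\qquad\text{for all }\lambda\in Z(\Delta_0).
\end{equation}

\begin{lemma}\label{lem:square}
If $0\ne x\in P_t$, then $x^2\in\RR^\times$. Hence $T$ is an elementary $2$-group.
\end{lemma}

\begin{proof}
Let $0\ne y\in P_s$. Both $xy$ and $yx$ centralize $\Delta_0$, so $xy=\lambda yx$ with $\lambda\in Z(\Delta_0)$. Taking determinants of left multiplications gives $|\lambda|=1$. Therefore
\[
x^2y=x\lambda yx=\bar\lambda xyx=\bar\lambda\lambda yx^2=yx^2 .
\]
As $x^2$ also centralizes $\Delta_0$, it lies in $Z$. This settles Case (1). Otherwise, take an anti-automorphism of $\cD$ with $\zeta\mapsto-\zeta$. It preserves $P_t$, so by \eqref{eq:P} it multiplies $x^2$ by a positive number. Thus the homogeneous central element $x^2$ is not in $\RR\zeta$, and must be in $\RR$.
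\end{proof}

By \eqref{eq:P}, the sign $\mu(t)$ of $x^2$ depends only on $t$. This defines an invariant $\mu:S\to\{\pm1\}$ of $\cD$. If $K=T$, put $\mu_K=\mu$. Otherwise fix $u_0\in S$ and put $\mu_K(t)=\mu(u_0t)\mu(u_0)$ for $t\in K$. Recall that $\mu_K$ is called a \emph{quadratic form} if its \emph{polar form} $\beta(s,t)=\mu_K(st)\mu_K(s)\mu_K(t)$ is a bicharacter on $K$.

The next result is contained in \cite{R16,BKRinv}, where the double centralizer theorem is also used. For the relation between twisted group algebras and quadratic forms, see also \cite{ER}.

\begin{proposition}\label{pr:division}
In Cases (1), (2) and (4), the triple $(\Delta_0,T,\mu)$ determines $\cD$ up to isomorphism. The triples that occur are those in which $T$ is a finite elementary $2$-subgroup of $G$, $\mu_K$ is a quadratic form, and
\begin{itemize}
\item $\rad\beta=\{e\}$ in Case (1);
\item $\rad\beta=\{e,f\}$, with $\mu_K(f)=-1$ in Case (2) and $\mu_K(f)=1$ in Case (4).
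\end{itemize}
\end{proposition}

\begin{proof}
If $K=T$, put $\cQ=\Delta_0$. Otherwise choose $x_0\in P_{u_0}$ with $x_0^2=\mu(u_0)$, and let $\cQ$ be the quaternion algebra with basis $1,\mathbf i,x_0,\mathbf ix_0$. Since $\cQ$ is central simple, $\cD=\cQ\otimes\cF$, where $\cF$ is the centralizer of $\cQ$. The subalgebra $\cF$ is graded and $\cF_e=\RR$. Its support lies in $K$, and equals $K$ by a dimension count. Hence $\cF$ has a basis $Y_t\in\cD_t$, $t\in K$, with $Y_t^2=\pm1$. Since $Y_t\in P_t$, respectively $x_0Y_t\in P_{u_0t}$, we have $Y_t^2=\mu_K(t)$. The scalars $Y_sY_tY_s^{-1}Y_t^{-1}$ form a bicharacter, necessarily with values $\pm1$. Squaring $Y_sY_t\in\RR Y_{st}$ shows that this bicharacter is $\beta$ and that $Y_sY_t=\pm Y_{st}$. Thus $\mu_K$ is a quadratic form.

The relations $Y_t^2=\mu_K(t)$ and $Y_sY_t=\beta(s,t)Y_tY_s$, for $s,t$ in a basis of $K$, define an algebra of dimension at most $|K|$. So they present $\cF$, and the triple determines $\cD$. The center is spanned by the $Y_t$ with $t\in\rad\beta$, which gives the conditions on the radical.

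Conversely, given a triple, write $\mu_K(t)=\gamma(t,t)$ for a bicharacter $\gamma$ on $K$, triangular in some basis. Define $\cF$ by $Y_sY_t=\gamma(s,t)Y_{st}$. Then $\cQ\otimes\cF$ is a graded-division algebra with the given invariants. Its semisimplicity and a suitable involution are provided by the next paragraph.
\end{proof}

Multiplying the standard basis of $\cQ$ by the $Y_t$ gives a homogeneous basis $E$ of $\cD$. Its elements have square $\pm1$, and $E\cup-E$ is a finite group. So $\cD$ is semisimple by Maschke's theorem, and inversion in this group extends linearly to a degree-preserving involution $*$ of $\cD$. In Case (4), fix a character $\omega:T\to\{\pm1\}$ with $\omega(f)=-1$. In all other cases, including (3), put $\omega=1$. We define
\[
\varphi_0(d)=\omega(t)d^*\qquad(d\in\cD_t).
\]
This involution is conjugation on $\Delta_0$, sends $\zeta=\pm Y_f$ to $-\zeta$, and acts on $P_t$ as the scalar $\eta(t):=\omega(t)\mu(t)$.

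Without its grading, $\cD$ is $M_\ell(\Delta)$ or, in Case (4), $M_\ell(\Delta)\times M_\ell(\Delta)$, for a division algebra $\Delta$. Let $\tr(d)$ be the trace over $\RR$ of left multiplication by $d$ on $\cD$. On $M_\ell(\Delta)$, this is a positive multiple of the real part of the matrix trace. Let $\Arf(\mu)$ denote the sign of $\sum_{t\in S}\mu(t)$.

\begin{lemma}\label{lem:type}
In Cases (1) and (4), $\Delta=\RR$ if $\Arf(\mu)=1$ and $\Delta_0\ne\HH$, or if $\Arf(\mu)=-1$ and $\Delta_0=\HH$. Otherwise $\Delta=\HH$. In Case (1), $\varphi_0$ is adjoint to a hermitian form on $\Delta^\ell$.
\end{lemma}

\begin{proof}
The basis $E$ is orthogonal for the quadratic form $\tr(d^2)$, so the signature of this form is
\[
s=\sum_{b\in E}b^2=c\sum_{t\in S}\mu(t),\qquad\text{where $c=1,\,2,\,-2$ for $\Delta_0=\RR,\,\CC,\,\HH$.}
\]
The same form has signature $\ell$ on $M_\ell(\RR)$ and $-2\ell$ on $M_\ell(\HH)$. This determines $\Delta$. Since $b^*=b^2b$ for $b\in E$, we also have $s=\dim\Sym(\cD,*)-\dim\Skew(\cD,*)$. So in Case (1), $\varphi_0$ is orthogonal if $\Delta=\RR$ and symplectic if $\Delta=\HH$. These are the involutions adjoint to hermitian forms \cite[(2.6), (4.2)]{KMRT}.
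\end{proof}

\subsection{Case (3)}

Here $\Delta_0=Z=\CC$ and we put $K=T$. The description of $\cD$ is well known \cite[Theorem 2.15]{EK}, and takes only a few lines. The rule $xy=\beta(s,t)yx$ for $x\in\cD_s$, $y\in\cD_t$ defines an alternating bicharacter $\beta:T\times T\to\CC^\times$. It is nondegenerate because $Z=\cD_e$. Write $T$ as a direct product of cyclic groups $\langle t_i\rangle$ of orders $n_i$. Suitably scaled elements $Y_i\in\cD_{t_i}$ satisfy
\begin{equation}\label{eq:pres}
Y_i^{n_i}=1,\qquad Y_iY_j=\beta(t_i,t_j)Y_jY_i ,
\end{equation}
and by dimension these relations present $\cD$ over $\CC$. Every such pair $(T,\beta)$ occurs: twist the group algebra $\CC T$ by the bicharacter whose value at $(t_i,t_j)$ is $\beta(t_i,t_j)$ for $i<j$ and $1$ otherwise.

Conjugating the complex structure replaces $\beta$ by $\beta^{-1}$. Hence the \emph{real} graded algebra $\cD$ is classified by $T$ and $\{\beta,\beta^{-1}\}$, and we fix one member of each such pair. By nondegeneracy, $\beta=\beta^{-1}$ if and only if $T$ is an elementary $2$-group.

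The relations \eqref{eq:pres} are preserved by reversing products and conjugating scalars. So there is an antilinear involution $\varphi_0$ fixing every $Y_i$. The following property now holds in all four cases:
\begin{equation}\label{eq:unit}
\text{for each $u\in T_{[2]}$ there is $a\in\cD_u$ with $\varphi_0(a)=\omega(u)a^{-1}$.}
\end{equation}
In Case (3), take for $a$ a product of some of the $Y_i^{n_i/2}$ with $n_i$ even. In the other cases, take $a\in E$.

From now on we fix one $\cD$ in each isomorphism class, together with its $\varphi_0$.

\section{Classification of graded algebras with involution}\label{se:assoc}

\subsection{Involutions and hermitian forms}

The following lemma uses the device of taking homogeneous components in the Skolem--Noether theorem, as in \cite[Lemma 3.3]{E} and \cite{R22}.

\begin{lemma}\label{lem:SN}
Let $\psi:\End_\cD(\cV)\to\End_\cD(\cV')$ be a $Z$-linear isomorphism of graded algebras. Then the space of $\cD$-linear maps $\theta:\cV\to\cV'$ with $\theta r=\psi(r)\theta$ for all $r$ is spanned over $Z$ by a homogeneous bijection.
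\end{lemma}

\begin{proof}
The modules are free of the same rank. By the Skolem--Noether theorem, applied to each simple factor, the space is $Z\theta_0$ for a bijection $\theta_0$. Since $G$ is abelian, it is a graded subspace of $\Hom_\cD(\cV,\cV')$, so it contains a homogeneous element $z\theta_0\ne0$. The annihilator of this element is a proper graded ideal of $Z$, hence zero. Therefore $z$ is invertible.
\end{proof}

Make $\cV^\sharp=\Hom_\cD(\cV,\cD)$ a right module by $\lambda\cdot d=\varphi_0(d)\lambda$. An $\RR$-bilinear map $B:\cV\times\cV\to\cD$ is \emph{sesquilinear} if $B(va,wd)=\varphi_0(a)B(v,w)d$, that is, if $v\mapsto B(v,\cdot)$ is a $\cD$-linear map $\cV\to\cV^\sharp$. We call $B$ a \emph{$\delta$-hermitian form of degree $g_0$} if this map is bijective and homogeneous of degree $g_0$, and $B(w,v)=\delta\varphi_0(B(v,w))$. \emph{We allow $\delta=\pm1$ in Case (1), and only $\delta=1$ in the other cases.} Such a form defines an \emph{adjoint} involution $\varphi$ of the graded algebra $\End_\cD(\cV)$, equal to $\varphi_0$ on $Z$, by
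\begin{equation}\label{eq:adj}
B(rv,w)=B(v,\varphi(r)w).
\end{equation}
Isometries are understood to be $\cD$-linear and to preserve degrees.

With Lemma \ref{lem:SN}, the ungraded argument of \cite[(4.2)]{KMRT} applies directly to our fixed $\varphi_0$. In \cite{BKR,EKR}, by contrast, an anti-automorphism of $\cD$ is extracted from $\varphi$ and then modified.

\begin{proposition}\label{pr:adj}
Every involution $\varphi$ of $\End_\cD(\cV)$ equal to $\varphi_0$ on $Z$ is adjoint to a $\delta$-hermitian form. Two forms $(\cV,B)$ and $(\cV',B')$ give $Z$-linearly isomorphic graded algebras with involution if and only if $(\cV',B')$ is isometric to $(\cV^{[g]},\pm B)$ for some $g\in G$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:SN} with $\cV'=\cV^\sharp$ and $\psi(r)\lambda=\lambda\circ\varphi(r)$. It shows that the sesquilinear maps satisfying \eqref{eq:adj} are the $Z$-multiples of a nondegenerate homogeneous one. On this graded space, sending $B$ to $(v,w)\mapsto\varphi_0(B(w,v))$ is a degree-preserving operator whose square is the identity. Take a homogeneous eigenvector $B$, with eigenvalue $\delta$. If $Z\ne\RR$ and $\delta=-1$, replace $B$ by $\zeta B$. This proves the first assertion.

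By the same lemma, a $Z$-linear isomorphism is conjugation by a homogeneous $\cD$-linear bijection $\theta:\cV\to\cV'$. It respects the involutions if and only if $B'(\theta v,\theta w)$ satisfies \eqref{eq:adj}, that is, equals $cB(v,w)$ with $c\in Z$. If $Z\ne\RR$, both forms are hermitian, so $\varphi_0(c)=c$. Thus $c\in\RR^\times$ in every case, and rescaling $\theta$ gives $c=\pm1$.
\end{proof}

Shifting by $g$ changes the degree of a form from $g_0$ to $g^{-2}g_0$. \emph{We may therefore assume $g_0\in\Theta$.} Then $g_0$ is an invariant of $Z$-linear isomorphism, and only the shifts by $g\in G_{[2]}$ remain.

\subsection{Multiplicities and signatures}

Define subsets $T_+$ and $T_-$ of $T$ as follows:
\[
\begin{array}{l|l|l}
 & T_+ & T_-\\ \hline
\Delta_0=\RR & \{t\in T\mid\eta(t)=\delta\} & \{t\in T\mid\eta(t)=-\delta\}\\
\Delta_0=\HH & \{t\in T\mid\eta(t)=\delta\} & \varnothing\\
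\Delta_0=\CC,\ K\ne T & K & \{t\in T\setminus K\mid\eta(t)=-\delta\}\\
\text{Case (3)} & \text{a fixed transversal for $T^{[2]}$} & \varnothing
\end{array}
\]
The transversal is chosen to contain $e$. For $t\in T_+$, the elements $d\in\cD_t$ that centralize $\Delta_0$ and satisfy $\varphi_0(d)=\delta d$ form a real line. (If $\Delta_0=\CC$, this is because $\varphi_0$ is antilinear on the complex line $\cD_t$.) Fix a generator $X_t$ of this line, with $X_e=1$ if $\delta=1$.

Let $t\in T_+$, $u\in T_{[2]}$ and $a\in\cD_u$. If $u\in K$, then $aX_t=\beta(u,t)X_ta$. If $u\notin K$, applying $\varphi_0$ to $X_ta\in P_{ut}$ gives the same equation with
\[
\beta(u,t):=\delta\,\eta(u)\eta(ut).
\]
It follows that $\beta(\cdot,t)$ is a character $T_{[2]}\to\{\pm1\}$. For $a$ as in \eqref{eq:unit}, we get
\begin{equation}\label{eq:congr}
\varphi_0(a)X_ta=\omega(u)\beta(u,t)X_t .
\end{equation}

Now let $B$ be a $\delta$-hermitian form of degree $g_0$. If $t=g_0h^2\in T_+$, then $X_t^{-1}B$ restricts to an ordinary hermitian form on the $\Delta_0$-space $\cV_h$. Let $\sigma(h)$ be its signature, the number of positive squares minus the number of negative ones. For all other $h\in G$, put $\sigma(h)=0$.

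\begin{definition}\label{df:adm}
A pair of functions $\kappa:G/T\to\ZZ_{\ge0}$ and $\sigma:G\to\ZZ$, with $0<|\kappa|<\infty$, is \emph{admissible} for $(\cD,\delta,g_0)$ if the following hold for all $h\in G$, where $t=g_0h^2$:
\begin{enumerate}
\item[(a)] $\kappa(g_0^{-1}h^{-1}T)=\kappa(hT)$, and this number is even if $t\in T_-$;
\item[(b)] if $t\in T_+$, then $|\sigma(h)|\le\kappa(hT)$ and $\sigma(h)\equiv\kappa(hT)\pmod 2$, and otherwise $\sigma(h)=0$;
\item[(c)] if $t\in T_+$, then $\sigma(hu)=\omega(u)\beta(u,t)\sigma(h)$ for all $u\in T_{[2]}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:forms}
The map $(\cV,B)\mapsto(\kappa,\sigma)$ is a bijection from the isometry classes of $\delta$-hermitian forms of degree $g_0$ onto the admissible pairs.
\end{proposition}

\begin{proof}
We use the decomposition by cosets from \cite{E,BKR}. For $x\in G/T$, let $\cV(x)=\bigoplus_{h\in x}\cV_h$. This submodule is paired by $B$ with $\cV(x')$, where $x'=g_0^{-1}x^{-1}$, and is orthogonal to all the others. If $x\ne x'$, dual bases show that the form on $\cV(x)\oplus\cV(x')$ is determined by $\kappa(x)=\kappa(x')$, which is arbitrary.

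Suppose $x=x'$. Choose $h\in x$ and put $t=g_0h^2\in T$. In Case (3) we can, and do, choose $h$ so that $t\in T_+$. Since $\cV(x)=\cV_h\otimes_{\Delta_0}\cD$, giving the form on $\cV(x)$ is equivalent to giving its restriction $\cV_h\times\cV_h\to\cD_t$.

If $t\notin T_+$, then $t\in S$. For $0\ne y\in P_t$, the $\Delta_0$-valued form $b=y^{-1}B$ on $\cV_h$ satisfies $y\,b(w,v)=\delta\eta(t)\overline{b(v,w)}\,y$. So $b$ is alternating over $\RR$ or $\CC$ if $t\in T_-$. Otherwise it is symmetric over $\CC$ or skew-hermitian over $\HH$. Nondegenerate forms of these kinds are classified by their dimension, which is even in the alternating case and arbitrary in the others.

If $t\in T_+$, Sylvester's law classifies the hermitian form $X_t^{-1}B$ by $\kappa(x)$ and $\sigma(h)$, subject only to (b). The elements $h'\in x$ with $g_0h'^2\in T_+$ are the $hu$ with $u\in T_{[2]}$. For $a$ as in \eqref{eq:unit} we have $\cV_{hu}=\cV_ha$, and \eqref{eq:congr} gives $B(va,va)=\omega(u)\beta(u,t)B(v,v)$ for $v\in\cV_h$. This proves (c), which in turn determines $\sigma$ on $x$ from $\sigma(h)$.
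\end{proof}

\subsection{The classification theorem}

Let $M(\cD,\delta,g_0,\kappa,\sigma)$ be the graded algebra with involution attached to an admissible pair. The group $G_{[2]}\times\{\pm1\}$ acts on admissible pairs: $(g,\epsilon)$ sends $(\kappa,\sigma)$ to the pair of functions $x\mapsto\kappa(g^{-1}x)$ and $h\mapsto\epsilon\sigma(g^{-1}h)$. Fix a function $\nu:K\to\{\pm1\}$ as follows:
\begin{itemize}
\item in Cases (2) and (4), $\nu$ is a character with $\nu(f)=-1$;
\item in Case (3) with $T$ an elementary $2$-group, $\nu$ is a quadratic form with polar form $\beta$;
\item otherwise, $\nu=1$.
\end{itemize}
Put $(\nu\sigma)(h)=\nu(g_0h^2)\sigma(h)$ if $g_0h^2\in T_+$, and $(\nu\sigma)(h)=0$ otherwise.

\begin{theorem}\label{th:assoc}
In Cases (1)--(4), $(\cR,\varphi)$ is isomorphic to some $M(\cD,\delta,g_0,\kappa,\sigma)$ with $g_0\in\Theta$. Two such algebras are isomorphic if and only if they have the same $\cD$, $\delta$ and $g_0$, and the pair $(\kappa',\sigma')$ of the second lies in the $G_{[2]}\times\{\pm1\}$-orbit of $(\kappa,\sigma)$ or of $(\kappa,\nu\sigma)$.
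\end{theorem}

\begin{proof}
The graded Wedderburn theorem shows that $\cD$ is an invariant. Propositions \ref{pr:adj} and \ref{pr:forms} give the first assertion. They also show that $\delta$, $g_0$ and the orbit of $(\kappa,\sigma)$ classify the algebras up to $Z$-linear isomorphism.

An isomorphism that is not $Z$-linear yields an automorphism of $\cD$ that is nontrivial on $Z$. There is none in Case (1), nor in Case (3) if $\beta\ne\beta^{-1}$. In the remaining cases we exhibit one, $\alpha$. In Cases (2) and (4), extend $\nu$ to a character of $T$ and let $\alpha$ act on $\cD_t$ as $\nu(t)$. In Case (3) we now have $T_+=T$, and we let $\alpha$ be the antilinear map with $X_t\mapsto\nu(t)X_t$. If $X_sX_t=cX_{st}$, applying $\varphi_0$ gives $c=\beta(s,t)\bar c$. So $\bar c\,\nu(st)=c\,\nu(s)\nu(t)$, and $\alpha$ is multiplicative.

In each case $\alpha$ commutes with $\varphi_0$, and $\alpha(X_t)=\nu(t)X_t$. \emph{Twist} $(\cV,B)$ by $\alpha$: give $\cV$ the action $v\cdot d=v\alpha^{-1}(d)$ and the form $\alpha\circ B$. This replaces $(\kappa,\sigma)$ by $(\kappa,\nu\sigma)$. It leaves $\delta$, $g_0$ and the graded algebra with involution unchanged, but alters the identification of the center with $Z$ by the only nontrivial automorphism of $Z$. Hence every isomorphism is $Z$-linear either before or after the twist.
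\end{proof}

\section{Gradings on classical real Lie algebras}\label{se:Lie}

\subsection{Transfer of gradings}

Let $(\cR,\varphi)$ be central simple, and let $\cL$ be the derived algebra of $\Skew(\cR,\varphi)$. Assume that $\cL$ has type $A_r$ ($r\ge2$) if $Z\ne\RR$, and type $B_r$, $C_r$ ($r\ge1$) or $D_r$ ($r=3$ or $r\ge5$) if $Z=\RR$. All real forms of these types arise in this way \cite[\S26]{KMRT}.

Given a grading on $\cL$, a character $\chi:G\to\CC^\times$ acts on $\cL_\CC=\cL\otimes\CC$ by the automorphism that multiplies $\cL_g$ by $\chi(g)$. The grading is \emph{inner} if all these automorphisms are inner, and \emph{outer} otherwise. The next lemma is known. We prove it by the method of characters (compare \cite{BSZ}), which needs no group schemes.

\begin{lemma}\label{lem:transfer}
Every grading on $\cL$ extends uniquely to $(\cR,\varphi)$. Within a given series, the isomorphisms of the graded Lie algebras are the restrictions of the isomorphisms of the graded algebras with involution. In series $A$, a grading is inner if and only if $f=e$.
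\end{lemma}

\begin{proof}
Let $W$ be the natural module of $\cL_\CC$. It is irreducible, and $\cR_\CC$ is $\End(W)$ or, in series $A$, $\End(W)\times\End(W^*)$ with $W\not\cong W^*$. By the density theorem, $\cR_\CC$ is the quotient of the enveloping algebra of $\cL_\CC$ by the annihilator of $W\oplus W^*$. In particular, $\cL$ generates $\cR$. Every automorphism of $\cL_\CC$ is the product of an inner and a diagram automorphism \cite[Chapter IX]{J}. As $D_4$ is excluded, diagram automorphisms fix the highest weight of $W$, except that in series $A$ the nontrivial one exchanges $W$ and $W^*$. So every automorphism of $\cL_\CC$ extends to $\cR_\CC$. In series $A$, it is inner exactly when the extension fixes the center pointwise.

Given a grading on $\cL$, let $\cR_g$ be the span of the products of homogeneous elements of $\cL$ of total degree $g$. These subspaces are $\varphi$-stable and span $\cR$. The extension of $\chi$ acts on $\cR_g$ as $\chi(g)$, and characters separate the elements of $G$, so the sum is direct. This proves the first assertion, and the last follows because $\chi$ multiplies $\zeta$ by $\chi(f)$.

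Finally, an isomorphism between two of our graded Lie algebras extends to the complexified associative algebras. The extension respects the real forms, the gradings and the involutions, because it does so on the generators.
\end{proof}

For type $A_1$, the same proof works with $\cR=M_2(\RR)$ or $\HH$, no involution, and $\cL=[\cR,\cR]$. All gradings are inner in this type.

\subsection{Identification of the real form}

Let $(\cR,\varphi)=M(\cD,\delta,g_0,\kappa,\sigma)$ and $n=|\kappa|\ell$. The natural module has dimension
\begin{equation}\label{eq:N}
N=\sqrt{\dim\cR/\dim Z}=|\kappa|\sqrt{|T|\dim\Delta_0/\dim Z},
\end{equation}
where the dimensions on the right are over $\RR$. In Case (4), $\cR\cong M_n(\Delta)\times M_n(\Delta)$ and $\cL\cong\mathfrak{sl}_n(\Delta)$.

In the other cases, $\varphi_0$ is adjoint to a hermitian form on $\Delta^\ell$, by Lemma \ref{lem:type} or because it is an antilinear involution of $M_\ell(\CC)$. So we may write $\cD=M_\ell(\Delta)$ and $\varphi_0(d)=\Lambda d^\dagger\Lambda$, where $\dagger$ is conjugate transposition and $\Lambda$ is diagonal with entries $\pm1$. A $\cD$-basis identifies $\cV$ with the $n\times\ell$ matrices over $\Delta$, and then
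\[
B(v,w)=\Lambda v^\dagger\Psi w,\qquad\Psi^\dagger=\delta\Psi,\qquad\varphi(r)=\Psi^{-1}r^\dagger\Psi
\]
for some invertible $\Psi\in M_n(\Delta)$. If $\delta=-1$, then $\cL$ is $\mathfrak{sp}_n(\RR)$ or $\mathfrak u^*(n)$ according as $\Delta$ is $\RR$ or $\HH$. If $\delta=1$, then $\cL$ is $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ or $\mathfrak{sp}(p,q)$ according as $\Delta$ is $\RR$, $\CC$ or $\HH$, where $p+q=n$ and $p-q=|\sig\Psi|$.

It remains to find $p-q$. For ungraded algebras, the use of trace forms to measure involutions goes back to \cite{W,LT}.

\begin{proposition}\label{pr:sig}
In Cases (1)--(3) with $\delta=1$,
\begin{equation}\label{eq:sig}
p-q=\frac{m}{|T_{[2]}|}\,\Big|\sum_{g_0h^2=e}\sigma(h)\Big|,
\end{equation}
where $m=\ell$ in Cases (1) and (2), and $m=\sqrt{|T_{[2]}|}$ in Case (3).
\end{proposition}

\begin{proof}
Consider the real quadratic form $\tr B(v,v)$ on $\cV$. In terms of the columns $v_j$ of $v$, it is a positive multiple of $\sum_j\Lambda_{jj}v_j^\dagger\Psi v_j$. So its signature is $\dim\Delta\cdot\sig\Lambda\cdot\sig\Psi$.

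On the other hand, $\tr$ vanishes on $\cD_t$ for $t\ne e$, and on $\cD_e$ it is a positive multiple of the real part. Hence the form pairs $\cV_h$ only with $\cV_{g_0^{-1}h^{-1}}$. Two distinct paired components are totally isotropic and contribute signature $0$. Since $X_e=1$, we obtain
\begin{equation}\label{eq:two}
\dim\Delta\cdot\sig\Lambda\cdot\sig\Psi=\dim\Delta_0\sum_{g_0h^2=e}\sigma(h).
\end{equation}
Now apply \eqref{eq:two} to $\cV=\cD$ and $B(v,w)=\varphi_0(v)w$. Here $\Psi=\Lambda$, $g_0=e$, and $\sigma=1$ on $T_{[2]}$ by Definition \ref{df:adm}(c). Thus $(\sig\Lambda)^2=|T_{[2]}|\dim\Delta_0/\dim\Delta=m^2$. Substituting this into \eqref{eq:two} gives \eqref{eq:sig}.
\end{proof}

\subsection{Series A: inner gradings on $\mathfrak{sl}_n(\RR)$ and $\mathfrak{sl}_n(\HH)$}\label{ss:sl}

Let $\cD$ be in Case (1), with invariants $(\Delta_0,T,\mu)$. Let $\cA=\End_\cD(\cV)$, where $\cV$ has an arbitrary multiplicity function $\kappa$. Write $\Gamma(\Delta_0,T,\mu,\kappa)$ for the induced grading on $[\cA,\cA]$.

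\begin{theorem}\label{th:sl}
Let $N\ge2$. Up to isomorphism, the inner $G$-gradings on $\mathfrak{sl}_N(\RR)$, respectively $\mathfrak{sl}_{N/2}(\HH)$, are the $\Gamma(\Delta_0,T,\mu,\kappa)$ for which $N=|\kappa|\sqrt{|T|\dim\Delta_0}$ and Lemma \ref{lem:type} gives $\Delta=\RR$, respectively $\Delta=\HH$. Two of them are isomorphic if and only if they have the same $(\Delta_0,T,\mu)$ and $\kappa'$ is a $G$-translate of $\kappa$ or of $\bar\kappa:x\mapsto\kappa(x^{-1})$.
\end{theorem}

\begin{proof}
Let $\cA$ be $M_N(\RR)$ or $M_{N/2}(\HH)$. For $N\ge3$, apply Lemma \ref{lem:transfer} to $\cA\times\cA^{\mathrm{op}}$ with the exchange involution. The condition $f=e$ means that both factors are graded, and an isomorphism either preserves or exchanges them. So inner gradings correspond to gradings on $\cA$, taken up to isomorphism and anti-isomorphism. This holds for $N=2$ as well, by the comment after that lemma and because the negative of an anti-isomorphism is a Lie isomorphism.

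By Proposition \ref{pr:division} and Lemma \ref{lem:SN}, the graded algebra $\cA\cong\End_\cD(\cV)$ is classified by $(\Delta_0,T,\mu)$ and the $G$-orbit of $\kappa$. Finally, $\cA^{\mathrm{op}}\cong\End_\cD(\cV^\sharp)$, and $\cV^\sharp$ has multiplicity function $\bar\kappa$.
\end{proof}

\subsection{Series A, B, C and D: the remaining gradings}

For $g_0\in\Theta$ and an admissible pair $(\kappa,\sigma)$, let $\Gamma(\cD,\delta,g_0,\kappa,\sigma)$ be the grading that $M(\cD,\delta,g_0,\kappa,\sigma)$ induces on $\cL$. Recall that $\cD$ stands for $(T,\beta)$ in Case (3) and for $(\Delta_0,T,\mu)$ otherwise. In Cases (1) and (4), $\Delta$ is given by Lemma \ref{lem:type}.

\begin{theorem}\label{th:main}
Let $\cL$ be a real form of type $A_r$ ($r\ge2$), $B_r$, $C_r$ ($r\ge1$) or $D_r$ ($r=3$ or $r\ge5$). Up to isomorphism, the $G$-gradings on $\cL$ of the kind indicated below are exactly the $\Gamma(\cD,\delta,g_0,\kappa,\sigma)$ with the data of the corresponding row. Here $N$ is given by \eqref{eq:N} and, where $p\ge q$ appear, $p-q$ is given by \eqref{eq:sig}.
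\[
\begin{array}{c|l|l|c|c|r}
\text{Series}&\cL&\text{Gradings}&\text{Case}&\Delta&\delta\\ \hline
A&\mathfrak{su}(p,q),\ p+q=N&\text{inner}&(3)&\CC&1\\
A&\mathfrak{su}(p,q),\ p+q=N&\text{outer}&(2)&\CC&1\\
A&\mathfrak{sl}_N(\RR)&\text{outer}&(4)&\RR&1\\
A&\mathfrak{sl}_{N/2}(\HH)&\text{outer}&(4)&\HH&1\\
B,D&\mathfrak{so}(p,q),\ p+q=N&\text{all}&(1)&\RR&1\\
C&\mathfrak{sp}_N(\RR)&\text{all}&(1)&\RR&-1\\
C&\mathfrak{sp}(p,q),\ p+q=N/2&\text{all}&(1)&\HH&1\\
D&\mathfrak u^*(N/2)&\text{all}&(1)&\HH&-1
\end{array}
\]
Two gradings from the same series are isomorphic if and only if they have the same $\cD$, $\delta$ and $g_0$, and $(\kappa',\sigma')$ lies in the $G_{[2]}\times\{\pm1\}$-orbit of $(\kappa,\sigma)$ or of $(\kappa,\nu\sigma)$. In series $B$, $C$ and $D$ we have $\nu=1$. In series $B$, moreover, $\cD=\RR$ and $g_0=e$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:transfer} reduces the classification to Theorem \ref{th:assoc}. The rows are identified by Proposition \ref{pr:sig} and the discussion preceding it. In series $B$ the number $N$ is odd. Since $|T|\dim\Delta_0$ is a power of $2$, \eqref{eq:N} forces $\cD=\RR$ and $|\kappa|$ odd. By Definition \ref{df:adm}(a), the map $h\mapsto g_0^{-1}h^{-1}$ then has a fixed point, so $g_0\in G^{[2]}\cap\Theta=\{e\}$.
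\end{proof}

\begin{remark}
Theorems \ref{th:sl} and \ref{th:main} comprise Theorems 34--38, 40 and 42 of \cite{BKR}. In Cases (1)--(3), our $\varphi_0$ is a distinguished involution in the terminology used there. Our $\sigma$ is the extended signature function of \cite{BKR}, kept only on $\{h\mid g_0h^2\in T_+\}$. This set is $G_{[2]}$-stable and meets every coset of $T$ that carries a signature, so the orbits correspond. Choosing one $h$ in each coset gives signature functions on $G/T$, and Definition \ref{df:adm}(c) produces the signs in the action on them. Each coset contributing to \eqref{eq:sig} contributes $|T_{[2]}|$ equal terms, which gives both global signature formulas of \cite{BKR}.

The condition $\beta=\beta'$ in \cite[Theorem 35]{BKR} should be read with our convention that only one of $\beta$ and $\beta^{-1}$ is listed, since the two define the same real graded algebra.
\end{remark}

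\section{Appendix: algebras of infinite dimension}

The associative structure and isomorphism theorems \cite[Theorems 18 and 24]{BKR} allow $T$ to be infinite. We show how to recover them. Let $\cR=\End_\cD(\cV)$ with only $\cD_e$ assumed finite-dimensional, and let $\varphi$ be an involution with $\Sym(Z(\cR)_e,\varphi)=\RR$. Both signs $\delta$ are now allowed.

\subsection{Structure}
We adapt the classical construction of a form from a primitive idempotent. Take a primitive idempotent $\varepsilon\in\cR_e$, so that $\cD=\varepsilon\cR\varepsilon$ and, after a shift, $\cV=\cR\varepsilon$. As $\varphi(\varepsilon)$ is also primitive, $\varphi(\varepsilon)\cR\varepsilon$ is a $\cD$-module of rank one. It is $\varphi$-stable, so it has a homogeneous generator $y$ with $\varphi(y)=\delta y$. The equations
\[
\varphi(d)y=y\varphi_0(d),\qquad\varphi(v)w=yB(v,w)
\]
define an involution $\varphi_0$ of $\cD$ and a $\delta$-hermitian form $B$ satisfying \eqref{eq:adj}. The form is nondegenerate because $\cR$ is graded-simple.

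Replacing $y$ by $yd$, where $d\ne0$ is homogeneous and $\varphi_0(d)=\pm d$, changes $\varphi_0$ to $d^{-1}\varphi_0(\cdot)d$. In this way we can make $\varphi_0$ the conjugation on $\cD_e$. Indeed, suppose it is not. If $\cD_e=\HH$, then $\varphi_0(a)=d\bar ad^{-1}$ on $\HH$ for a pure quaternion $d$, which we use. If $\cD_e=\CC$, then $\varphi_0$ is trivial on $\cD_e$, so $\cD_e$ is not central, and we use an eigenvector of $\varphi_0$ in some $\cD_t$ with $t\notin K$.

Unless $\cD_e$ is a central copy of $\CC$, the spaces $P_t$ are defined as before. By \eqref{eq:P}, $\varphi_0$ acts on each of them as a scalar $\eta(t)=\pm1$, so the table defining $T_\pm$ applies. If $\cD_e=\CC$ is central, take $T_+=T$ and $T_-=\varnothing$. Fix one $h$ in each coset of $T$. The proof of Proposition \ref{pr:forms}, without the verification of (c), classifies the forms of degree $g_0$ by $\kappa$ and these values $\sigma(h)$, subject to (a) and (b). Writing the forms in standard bases gives \cite[Theorem 18]{BKR}.

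\subsection{Isomorphisms}
Fix $\cD$, $\varphi_0$ and $\delta$. If $\cD_e=\CC$ is central, \cite[Theorem 24]{BKR} assumes that we are in Case (3). Proposition \ref{pr:adj} and the twist in Theorem \ref{th:assoc} cover this case, as their proofs work for any antilinear $\varphi_0$.

Otherwise, every automorphism of $\cD$ preserves $\cD_e$ and each $P_t$, and hence commutes with $\varphi_0$. Let an isomorphism of graded algebras with involution be given by $(\psi_0,\psi_1)$. Every automorphism of $\cD_e$ is conjugation by a homogeneous element of $\cD$. So, composing $\psi_1$ with a right multiplication, we may assume that $\psi_0$ is trivial on $\cD_e$. After a twist by $\psi_0$, the map $\psi_1$ is $\cD$-linear, and $B'(\psi_1v,\psi_1w)=B(v,cw)$ for a nonzero homogeneous $c\in\cR$. The two sides have the same adjoint involution and the same $\delta$, so $c$ is central and symmetric.

Thus the two forms are isometric up to a shift, multiplication by a symmetric homogeneous central unit, and a twist by an automorphism trivial on $\cD_e$. Conversely, none of these operations changes the graded algebra with involution. This is \cite[Theorem 24]{BKR}.

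\end{document}
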